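\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathsf{J}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cutoff for the Jacobi Warren process}
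\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove cutoff in total variation for the Jacobi Warren process, a non-reversible system of interlacing diffusions with local interactions. For parameters $p, q$ of comparable size, $N = p + q$, and any number $n \leq \min\{p, q\}$ of levels, the worst-case mixing time is $\frac{\log(nN)}{4N} + O(1/N)$, and this window is optimal. The initial condition is arbitrary, whereas the exact solution of the process by intertwining requires a Gibbs initial condition. The main step shows that perturbations of the upper levels are carried out of the system at an explicit speed. It follows from two exact identities for the derivative of the semigroup.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper determines how long the Jacobi Warren process takes to reach equilibrium from an arbitrary initial condition. The process was constructed by Sun \cite{Sun} and by Assiotis-O'Connell-Warren \cite{AOW}, following Warren's Brownian model \cite{War}. It is a triangular array of diffusing particles in which each level is reflected off the level below, and its invariant measure is the joint law of the eigenvalues of the corners of a random projection. Those works identify the law of the process when the initial condition is Gibbs. For other initial conditions, existence and uniqueness are known from Sarantsev's appendix to \cite{Sun}, but the intertwining no longer applies. We show that the process forgets every initial condition abruptly, at an explicit time and within a window of the order of the relaxation time.

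Cutoff is well understood for a single level of such an array. M\'eliot \cite{Mel} proved it for Brownian motion on Grassmannians, Boursier-Chafa\"i-Labb\'e \cite{BCL} for the Dyson Ornstein-Uhlenbeck process, and Salez \cite{Sal} gave a general criterion for non-negatively curved diffusions. The full array is a random surface. Cutoff is known for several one-dimensional interfaces \cite{Lac, CLL} and for the Gaussian lattice free field \cite{GG}. For surfaces with interlacing constraints, the results of \cite{Wil, CMT, LT} on lozenge tilings bound mixing times up to constant or larger factors. We do not know of an earlier cutoff theorem for a surface of this kind. The array is also non-reversible in an essential way: with order $N$ levels, it mixes faster than its reversible counterpart by a factor of order at least $N/\log N$, so functional inequalities for its Dirichlet form do not detect the right time scale.

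Our proof rests on the observation that information travels from lower to upper levels at a deterministic speed. We measure the dependence of a particle on the initial condition by the gradient of the semigroup, which is non-negative by monotonicity. We show that this gradient satisfies a closed transport equation up to small relative errors. It is then enough to merge two copies of the process on a bounded number of levels and to let the agreement spread upwards.

\subsection{The Jacobi Warren process}

Fix positive integers $p, q$ and $n \leq \min\{p, q\}$, and set $N := p + q$ and $a(x) := x(1 - x)$. A \textit{site} is a pair $w = (k, i)$ with $1 \leq i \leq k \leq n$, and $|w| := k$ is its \textit{level}. We write $x_w$ or $x^k_i$ for a coordinate and $x^k$ for level $k$. The state space is
\[
\GT_n := \{x \mid 0 < x_w < 1 \text{ and } x^k_i \leq x^{k - 1}_i \leq x^k_{i + 1}\},
\]
and a pattern is \textit{strict} if all these inequalities are strict. The Jacobi Warren process solves the stochastic differential equation with reflection (SDER)
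\begin{equation} \label{eq:jw}
dX^k_i = 2 \sqrt{a(X^k_i)}\, dB^k_i + 2\Big(p - k + 1 - (N - 2k + 2) X^k_i\Big) dt + \frac{1}{2} d\Lambda^{k, +}_i - \frac{1}{2} d\Lambda^{k, -}_i.
\end{equation}
Here the $B^k_i$ are independent standard Brownian motions, and $\Lambda^{k, +}_i$ and $\Lambda^{k, -}_i$ are the local times at $0$ of $X^k_i - X^{k - 1}_{i - 1}$ and $X^{k - 1}_i - X^k_i$. They are zero when the neighbor does not exist. For every $L \leq n$, the first $L$ levels evolve autonomously.

A law on $\GT_n$ is \textit{Gibbs} if, given the top level, the other levels are uniformly distributed subject to interlacing. Let $\Delta$ be the Vandermonde determinant, and let $\nu_n$ be the Gibbs law with density proportional to
\begin{equation} \label{eq:nu}
|\Delta(x^n)| \prod_{i = 1}^n (x^n_i)^{p - n} (1 - x^n_i)^{q - n}.
\end{equation}
The first $L$ levels of a Gibbs law are Gibbs, and those of $\nu_n$ have law $\nu_L$. We use the following result.

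\begin{theorem}[{\cite[Theorems 1.3 and A.2]{Sun}; see also \cite{AOW}}] \label{thm:sun}
Let $n = \min\{p, q\}$. The SDER (\ref{eq:jw}) has a unique strong solution from every strict pattern. If the initial law is Gibbs, then:
\begin{itemize}
\item[(a)] each level $L$ is a Jacobi eigenvalues process of level $L$, as defined in Section \ref{sec:jep};
\item[(b)] the law at each time is Gibbs.
\end{itemize}
The law $\nu_n$ is invariant.
\end{theorem}

In Section \ref{sec:sder} we extend the process continuously to initial patterns which are not strict.

\subsection{Statement of the main results}

Let $P_t(x, \cdot)$ be the transition kernel of the process with $n$ levels, and define
\[
d(t) := \sup_{x \in \GT_n} \|P_t(x, \cdot) - \nu_n\|_{\TV}, \qquad t_{\mix}(\eps) := \inf\{t \mid d(t) \leq \eps\}, \qquad t_* := \frac{\log(nN)}{4N}.
\]
We fix $c_0 > 0$ and consider parameters satisfying
\begin{equation} \label{eq:comp}
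\min\{p, q\} \geq c_0 N.
\end{equation}
The letters $C$ and $c$ denote positive constants which may change from line to line and, unless indicated, depend only on $c_0$. Our main result is the following.

\begin{theorem} \label{thm:cutoff}
Assume (\ref{eq:comp}), and let $1 \leq n \leq \min\{p, q\}$.
\begin{itemize}
\item[(a)] For every $\eps > 0$ there is a constant $C(c_0, \eps)$ such that $d(t_* + C(c_0, \eps)/N) \leq \eps$.
\item[(b)] For every $t \geq 0$, we have $d(t) \geq \big(1 + 4 e^{4N(t - t_*)}\big)^{-1}$.
\end{itemize}
In particular, for each $\eps \in (0, 1)$, uniformly in $p$, $q$, and $n$,
\[
t_{\mix}(\eps) = \frac{\log(nN)}{4N} + O\Big(\frac{1}{N}\Big).
\]
\end{theorem}

By part (b), $N(t_{\mix}(\eps) - t_*)$ tends to infinity uniformly as $\eps \to 0$, so the window $1/N$ cannot be reduced. The next theorem identifies $1/(2N)$ as the exact relaxation time. It does not require (\ref{eq:comp}).

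\begin{theorem} \label{thm:rate}
For all $p, q$ there is a constant $C_{p, q}$ such that $\frac{1}{2} e^{-2Nt} \leq d(t) \leq C_{p, q}\, e^{-2Nt}$ for all $n \leq \min\{p, q\}$ and $t \geq 0$. In particular, $\nu_n$ is the only invariant law on $\GT_n$.
\end{theorem}

\begin{remark}
By the Markov property, the entire trajectory after time $t_* + C(c_0, \eps)/N$ is within $\eps$ in total variation of a stationary trajectory. Thus the conclusions of Theorem \ref{thm:sun} hold from that time on, up to an error $\eps$, for every initial condition. When $n = p$, this includes the hard edge of the Jacobi ensemble on the top level.
\end{remark}

\begin{remark}
The reversible diffusion with the same noise and invariant measure has Dirichlet form $2 \nu_n\big(\sum_w a(x_w) (\partial_w f)^2\big)$. For $f = \sum_w x_w$, this is at most $n^2/2$. The conditional expectation of $f$ given the top level is $\frac{n + 1}{2} \sum_i x^n_i$, and $\sum_i x^n_i$ has variance $\frac{npq(N - n)}{N^2(N^2 - 1)}$, so $\Var f \geq c n^3/N$. The reversible relaxation time is therefore at least $cn/N$. For $n$ of order $N$ this is of order one, while $t_* \sim \frac{\log N}{2N}$.
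\end{remark}

\begin{remark}
We do not identify the profile of $d(t)$ inside the window. We also do not treat the regime in which $p/q$ tends to $0$ or $\infty$, which leads to the Laguerre Warren process.
\end{remark}

\subsection{The influence of the upper levels}

The proof of Theorem \ref{thm:rate} sandwiches the process between two Gibbs solutions and bounds their expected difference, as in Wilson's work \cite{Wil}. Turning a bound on the difference into a bound in total variation costs a power of $n$, which changes the constant in the mixing time. To remove this loss, we track which coordinates of the initial condition still matter at a later time.

It is convenient to use the angles $\Phi_w := \arcsin \sqrt{X_w}$. We identify a pattern with its array of angles. For a site $u$, define
\[
F^u_\tau(y) := \EE[\Phi_u(\tau) \mid \Phi(0) = y] \qquad \text{ and } \qquad I^u_w(\tau, y) := \frac{\partial F^u_\tau}{\partial y_w}(y).
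\]
We call $I^u_w$ the \textit{influence} of $w$ on $u$. By Lemma \ref{lem:smooth}, it is defined on strict patterns and satisfies $I^u_w \geq 0$ and $\sum_w I^u_w \leq 1$. The following estimate is the core of the paper.

\begin{theorem} \label{thm:influence}
Assume (\ref{eq:comp}). Let $1 \leq K < L \leq \min\{2K, p, q\}$ be integers, and let $|u| \leq L$. Then
\[
\tau \geq \frac{\log(L/K) + K^{-1/12}}{4(N - L)} \qquad \text{ implies } \qquad \nu_L\Big(\sum_{K < |w| \leq L} I^u_w(\tau, \cdot)\Big) \leq C \exp\Big(-\frac{1}{2} K^{1/12}\Big).
\]
\end{theorem}

This explains the value of $t_*$. It takes time $\frac{\log N}{4N}$ for the lowest levels to come within the range of their own noise. It then takes time $\frac{\log n}{4N}$ for their agreement to reach level $n$.

Several ideas in the proof come from earlier work. Following dependence backwards in time is the basis of the information percolation method of Lubetzky-Sly \cite{LS}. Transport along characteristics in interlacing dynamics was conjectured by Borodin-Ferrari \cite{BF} for their growth model. Our Lemma \ref{lem:dynamic} was suggested by differentiating in the drifts the theorem of Ferrari-Frings \cite{FF} on Warren's process with drifts. We merge solutions by a change of measure as in \cite{ATW}, and we control only a few determining coordinates as in \cite{HM}.

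\subsection{Organization of the paper}

Section \ref{sec:jep} collects properties of a single level and of the invariant measure. Section \ref{sec:main} proves Theorems \ref{thm:cutoff} and \ref{thm:rate} using tools from the three sections after it, none of which depends on Section \ref{sec:main}. Section \ref{sec:sder} contains a comparison principle and a change of measure for the SDER. Section \ref{sec:influence} proves Theorem \ref{thm:influence}. Section \ref{sec:kernel} bounds the transition density of a single level.

\section{The Jacobi eigenvalues process and the invariant measure} \label{sec:jep}

\subsection{The Jacobi eigenvalues process}

Fix $L \leq \min\{p, q\}$, and set $\alpha = p - L$, $\beta = q - L$, and $g = \alpha + \beta + 1$. Without reflection, a particle on level $L$ is a diffusion which never reaches $0$ or $1$ and is reversible for the law $\Beta(\alpha + 1, \beta + 1)$. Its transition density with respect to this law is
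\[
h_t(x, y) = \sum_{m \geq 0} e^{-e_m t} J_m(x) J_m(y), \qquad e_m = 2m(m + g),
\]
where $J_m$ are the orthonormal Jacobi polynomials. The \textit{Jacobi eigenvalues process} of level $L$ is the Doob transform by $\Delta$ of $L$ independent such particles killed at their first collision \cite{Dou}. Its generator is
\begin{equation} \label{eq:gen}
\cJ_L = \sum_i 2a(x_i) \partial_i^2 + \sum_i \Big(2p - 2N x_i + 2(L - 1)(2x_i - 1) + \sum_{j \neq i} \frac{4a(x_i)}{x_i - x_j}\Big) \partial_i,
\end{equation}
and its invariant law is the top level marginal $\overline{\nu}_L$ of $\nu_L$. By the Karlin-McGregor formula \cite{KM} and the Cauchy-Binet identity, its transition density with respect to $\overline{\nu}_L$ is
\begin{equation} \label{eq:heat}
H^L_t(x, y) = \text{const}(t) \cdot \frac{\det[h_t(x_i, y_j)]}{\Delta(x) \Delta(y)} = \sum_\lambda e^{-E_\lambda t} Q_\lambda(x) Q_\lambda(y).
\end{equation}
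The sum is over partitions with at most $L$ rows, and
\[
Q_\lambda(x) = \frac{\det[J_{\lambda_j + L - j}(x_i)]}{\det[J_{L - j}(x_i)]}, \qquad E_\lambda = \sum_j (e_{\lambda_j + L - j} - e_{L - j}) = \sum_{\square \in \lambda} 2\big(N + 2c(\square)\big),
\]
where $c(\square)$ is the content of a box. The $Q_\lambda$ are orthonormal, and their uniform norms grow polynomially in $\lambda_1$. Hence $H^L_t$ is continuous on the closed chamber $\{0 \leq x_1 \leq \cdots \leq x_L \leq 1\}$, and we use it to define the law at time $t$ from any point of that chamber. Summing contents by columns gives
\begin{equation} \label{eq:energy}
E_\lambda \geq 2|\lambda| (N - r + 1) \qquad \text{ if $\lambda$ has $r$ rows.}
\end{equation}
Since $r \leq N/2$, this implies $E_\lambda \geq 2N$ for $\lambda \neq \emptyset$.

The following bound is proved in Section \ref{sec:kernel}. Bounds of this type on a single level are in the spirit of \cite{Mel}; we need the precise dependence on $L$.

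\begin{prop} \label{prop:kernel}
Assume (\ref{eq:comp}). There is a constant $R_0(c_0)$ such that for $R \geq R_0$ and $t \geq \frac{\log(LN) + R}{4N}$,
\[
\sup_x \int H^L_t(x, y)^2\, \overline{\nu}_L(dy) = \sup_x H^L_{2t}(x, x) \leq 1 + C e^{-R/2} \leq 2.
\]
\end{prop}

Denote the centered trace of level $L$ by $T_L := \sum_i x^L_i - Lp/N$, and set $T_0 := 0$.

\begin{lemma} \label{lem:moments}
Start the process of level $L$ with all particles at $s \in [0, 1]$, and let $m(t) := \frac{p}{N} + (s - \frac{p}{N}) e^{-2Nt}$. At time $t$,
\[
\EE[T_L] = L \Big(s - \frac{p}{N}\Big) e^{-2Nt}, \qquad \Var(T_L) \leq \frac{L}{4N}, \qquad \EE\Big[\sum_i (x_i - m(t))^2\Big] \leq \frac{C L^2}{N}.
\]
The variance bound also holds under $\overline{\nu}_L$.
\end{lemma}
\begin{proof}
From (\ref{eq:gen}) we find $\cJ_L T_L = -2N T_L$, and the quadratic variation of $T_L$ grows at rate $4 \sum_i a(x_i) \leq L$. This gives the first two claims, and the last claim follows as $t \to \infty$. For $U = \sum_i (x_i - m(t))^2$, use $\dot{m} = 2p - 2Nm$ and combine the terms $(i, j)$ and $(j, i)$ of the interaction into a bounded divided difference. This gives $(\partial_t + \cJ_L) U \leq -4NU + CL^2$ and hence the third claim. These computations apply to distinct initial points in $(0, 1)$ and extend by continuity.
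\end{proof}

\subsection{Corners of a random projection} \label{sec:proj}

Let $\Pi$ be the orthogonal projection onto a uniformly random subspace of dimension $p$ in $\CC^N$, and let $\Pi_k$ be its top left $k \times k$ corner. The spectrum of $\Pi_L$ has law $\overline{\nu}_L$ by \cite{Col}. Since $\Pi_L$ is unitarily invariant, the spectra of $\Pi_1, \ldots, \Pi_L$ have a Gibbs law by \cite{Bar}, so their joint law is $\nu_L$.

For $w = (k, i)$, let $v_w \in \CC^k \subset \CC^N$ be a unit eigenvector of $\Pi_k$ for its $i^{\text{th}}$ smallest eigenvalue $x_w$. Up to a phase, $v_w$ is uniform on the unit sphere of $\CC^k$.

\begin{lemma} \label{lem:edge}
Assume (\ref{eq:comp}). For $z > 0$, we have $\nu_L(\min_w a(x_w) < z) \leq C L^3 z$.
\end{lemma}
\begin{proof}
By interlacing and the symmetry $x \mapsto 1 - x$, it suffices to bound $\PP(x^L_1 < z)$. On this event, some diagonal entry of $\Pi_L^{-1}$ exceeds $1/(Lz)$. The Schur complement $\xi := 1/(\Pi_L^{-1})_{LL}$ is the squared length of the projection of the $L^{\text{th}}$ basis vector onto $\operatorname{Ran} \Pi \cap (\CC^{L - 1})^\perp$. This is a uniform subspace of dimension $p - L + 1$ in a space of dimension $N - L + 1$, so $\xi$ has law $\Beta(p - L + 1, q)$. The other diagonal entries have the same law.

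If $L \leq p/2$, then $\EE[\xi^{-1}] = \frac{N - L}{p - L} \leq C$. If $L > p/2$, then $\xi$ stochastically dominates $\Beta(1, q)$ and $q \leq CL$. In both cases $\PP(\xi < Lz) \leq C L^2 z$, and a union bound finishes the proof.
\end{proof}

\section{Mixing from an arbitrary initial condition} \label{sec:main}

All processes in this section are driven by the same Brownian motions. We write $\Phi^y$ for the process of angles started at $y$, and $\Phi^\theta$ when all initial angles equal $\theta \in (0, \pi/2)$. By Corollary \ref{corr:monotone}, $\Phi^y$ is non-decreasing and $1$-Lipschitz in $y$ for the uniform norm.

\subsection{Constant initial conditions}

\begin{lemma} \label{lem:const}
For $t > 0$, the first $L$ levels of $\Phi^\theta(t)$ have density $x \mapsto H^L_t\big((\sin^2 \theta, \ldots, \sin^2 \theta), x^L\big)$ with respect to $\nu_L$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:sun} to Gibbs laws whose top level tends to $(\sin^2 \theta, \ldots, \sin^2 \theta)$. Then use the continuity of $H^L_t$ and the continuity of the process in its initial condition.
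\end{proof}

\begin{lemma} \label{lem:contract}
Assume (\ref{eq:comp}). For each $\eps > 0$ there is a constant $M(c_0, \eps)$ with the following property. Let $t \leq \frac{\log N}{N}$ and $0 < \theta_- \leq \theta_+ < \pi/2$. With probability at least $1 - \eps$, the maps $\theta \mapsto \Phi^\theta_w(t)$ with $|w| \leq N^{1/10}$ are all Lipschitz on $[\theta_-, \theta_+]$ with constant $M e^{-2Nt}$.
\end{lemma}
\begin{proof}
Let $L = \min\{n, \lfloor N^{1/10} \rfloor\}$. Let $Y(s)$ be the largest value of $|\sin^2 \Phi^{\theta_\pm}_w(s) - p/N|$ over both signs and $|w| \leq L$. By interlacing, the maximum is attained on level $L$, so Lemmas \ref{lem:moments} and \ref{lem:const} give $\EE[Y(s)] \leq 2 e^{-2Ns} + CL/\sqrt{N}$. Therefore
\begin{equation} \label{eq:Y}
\EE\Big[\int_0^t (N Y(s) + L)\, ds\Big] \leq C.
\end{equation}
For $k \leq L$ and $x = \sin^2 \varphi$, the drift $b_k$ of (\ref{eq:angle}) satisfies
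\[
-b_k'(\varphi) = \frac{p - k + \frac{1}{2}}{x} + \frac{q - k + \frac{1}{2}}{1 - x} \geq \Big(2N - CN \Big|x - \frac{p}{N}\Big| - CL\Big)_+,
\]
as one sees by bounding $1/x$ and $1/(1 - x)$ below by their tangent lines at $p/N$. For $\theta_- \leq \theta \leq \theta' \leq \theta_+$, both $\Phi^\theta$ and $\Phi^{\theta'}$ lie between $\Phi^{\theta_-}$ and $\Phi^{\theta_+}$. Proposition \ref{prop:compare} thus gives, for $|w| \leq L$,
\[
0 \leq \Phi^{\theta'}_w(t) - \Phi^\theta_w(t) \leq (\theta' - \theta) \exp\Big(-\int_0^t (2N - CNY(s) - CL)_+\, ds\Big).
\]
The claim follows from (\ref{eq:Y}) and Markov's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

Choose a constant initial condition close to whichever of $0$ and $1$ is farther from $p/N$. By Lemma \ref{lem:moments}, the value of $|\EE[T_n]|$ at time $t$ can then be made arbitrarily close to a number which is at least $\frac{n}{2} e^{-2Nt}$. Since $T_n$ has mean zero under $\nu_n$ and takes values in an interval of length $n$, the lower bound follows.

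For the upper bound, (\ref{eq:heat}) and (\ref{eq:energy}) give $|H^n_t - 1| \leq C_{p, q} e^{-2Nt}$ for $t \geq 1$. By Lemma \ref{lem:const}, each $\Phi^\theta(t)$ is within this distance of $\nu_n$ in total variation. Given $y$, let $\theta_-$ and $\theta_+$ be its smallest and largest angles. Then
\[
\EE\|\Phi^y(t) - \Phi^{\theta_-}(t)\|_\infty \leq \sum_w \Big(\EE[\Phi^{\theta_+}_w(t)] - \EE[\Phi^{\theta_-}_w(t)]\Big) \leq C_{p, q} e^{-2Nt}.
\]
By Corollary \ref{corr:feller}, the laws of $\Phi^y(t + 1)$ and $\Phi^{\theta_-}(t + 1)$ are within $C_{p, q} e^{-2Nt}$ in total variation. This proves the bound for $t \geq 2$, and we enlarge the constant to cover $t \leq 2$. \qed

\subsection{Proof of Theorem \ref{thm:cutoff}(b)}

Suppose that a statistic has means differing by $m$ and variances at most $\sigma^2$ under two laws at total variation distance $D$. Center it at the midpoint of the two means and apply Cauchy-Schwarz against the absolute difference of the laws. This gives $m^2 \leq 2D (2\sigma^2 + m^2/2)$, that is, $D \geq m^2/(m^2 + 4\sigma^2)$.

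We apply this to $T_n$, with the initial conditions of the previous proof. By Lemma \ref{lem:moments}, we may take $4\sigma^2 = n/N$ and, in the limit, $m^2 \geq \frac{1}{4} n^2 e^{-4Nt}$. Since $nN = e^{4Nt_*}$, this is the claim. \qed

\subsection{Proof of Theorem \ref{thm:cutoff}(a)}

Fix $\eps > 0$, and let $M$ be given by Lemma \ref{lem:contract}. We will choose a large integer $K_0$ and then a large $R$, both depending only on $c_0$ and $\eps$. Theorem \ref{thm:rate} covers any bounded range of $N$, so we may assume that $N^{1/10} \geq K_0$ and $\log N \geq R$. Fix an initial pattern $y$ with smallest and largest angles $\theta_-$ and $\theta_+$, and write $\Phi^- := \Phi^{\theta_-}$.

\medskip

\noindent \textbf{Step 1: Scales and times.} Define
\[
K_j := 2^j K_0, \qquad L_j := \min\{n, K_j\}, \qquad \delta_j := K_j^{-2} N^{-1/2},
\]
and let $J$ be the first index with $K_J \geq n$. Let $t_0 := \frac{\log N + R}{4N}$, and for $0 \leq j < J$ let
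\[
s_j := t_j + \frac{K_j^{-1/2}}{N}, \qquad t_{j + 1} := s_j + \frac{\log(L_{j + 1}/L_j) + K_j^{-1/12}}{4(N - L_{j + 1})}.
\]
Since $\frac{1}{N - L} \leq \frac{1}{N} + \frac{2L}{N^2}$ for $L \leq N/2$, summing geometric series gives
\begin{equation} \label{eq:tJ}
t_J \leq t_* + \frac{R + C}{4N}.
\end{equation}
In the other direction, $t_j \geq t_0 + \frac{\log(L_j/L_0)}{4N}$ and $L_{j + 1} \leq 2L_j$. Hence
\begin{equation} \label{eq:tj}
t_j \geq \frac{\log(L_{j + 1} N) + R'}{4N} \quad \text{ for } 0 \leq j \leq J, \qquad \text{ where } R' := R - \log(2K_0).
\end{equation}
We take $R$ so large that $R' \geq R_0$ and $2M e^{-R/2} \leq K_0^{-2}$.

\medskip

\noindent \textbf{Step 2: A controlled process.} For an initial pattern $y'$ with all angles in $[\theta_-, \theta_+]$, let $\Psi^{y'}$ solve (\ref{eq:angle}) with the additional drift
\[
f_w(t) = -N K_j \min\big\{(\Psi^{y'}_w(t) - \Phi^-_w(t))_+,\, \delta_j\big\} \qquad \text{ if } t \in [t_j, s_j],\ |w| \leq K_j,\ j < J,
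\]
and $f_w(t) = 0$ otherwise. We write $\Psi^\theta$ for constant initial conditions and $\Psi^+ := \Psi^{\theta_+}$. Note that $\Psi^{\theta_-} = \Phi^-$, and that $\Psi^{y'} = \Phi^{y'}$ up to time $t_0$.

The additional drift is non-positive and non-increasing in the position. By Proposition \ref{prop:compare}, each $\Psi^{y'}$ lies between $\Phi^-$ and $\Phi^{\theta_+}$, so all these processes exist simultaneously. By Corollary \ref{corr:monotone}, they are non-decreasing and $1$-Lipschitz in $y'$. In particular, $\Phi^- \leq \Psi^y \leq \Psi^+$. The total cost of the control is deterministically small:
\begin{equation} \label{eq:cost}
\int_0^\infty \sum_w f_w(t)^2\, dt \leq \sum_{j < J} K_j^2 (N K_j \delta_j)^2\, \frac{K_j^{-1/2}}{N} = \sum_{j < J} K_j^{-1/2} \leq 4 K_0^{-1/2}.
\end{equation}

Let $G$ be the event of Lemma \ref{lem:contract} at time $t_0$, so that $\PP(G) \geq 1 - \eps$. Define
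\[
G_j := G \cap \bigcap_{i \leq j} \Big\{\max_{|w| \leq L_i} \big(\Psi^+_w(t_i) - \Phi^-_w(t_i)\big) \leq \delta_i\Big\}.
\]
Our choice of $R$ gives $2M e^{-2Nt_0} \leq \delta_0$, and hence $G_0 = G$.

\medskip

\noindent \textbf{Step 3: Doubling the number of levels.} We claim that for $j < J$,
\begin{equation} \label{eq:step}
\PP(G_j \setminus G_{j + 1}) \leq C K_j^9 \exp\Big(-\frac{1}{8} K_j^{1/12}\Big).
\end{equation}
Write $K = K_j = L_j$ and $L = L_{j + 1}$. We first record two bounds at time $s_j$ which hold on $G_j$.

Proposition \ref{prop:compare} on $[t_j, s_j]$ with $z(t) = \delta_j e^{-NK(t - t_j)}$ gives
\begin{equation} \label{eq:low}
\Psi^+_w(s_j) - \Phi^-_w(s_j) \leq \delta_j e^{-\sqrt{K}} \qquad \text{ for } |w| \leq K.
\end{equation}
Next, for almost every $\theta \in [\theta_-, \theta_+]$,
\begin{equation} \label{eq:high}
0 \leq \partial_\theta \Psi^\theta_w(s_j) \leq 32 K^5 N^{-1/2} \qquad \text{ for } |w| \leq L.
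\end{equation}
Indeed, if $L \leq N^{1/10}$, then the Lipschitz constant in $\theta$ on the first $L$ levels is at most $N^{-1/2}$ at time $t_0$, and it cannot increase afterwards by Corollary \ref{corr:monotone}. If $L > N^{1/10}$, then the right side of (\ref{eq:high}) exceeds $1$.

Fix a site $u$ with $|u| \leq L$. Let $\tau = t_{j + 1} - s_j$ and
\[
S := \sum_{K < |w| \leq L} I^u_w(\tau, \cdot) \in [0, 1].
\]
There is no control on $(s_j, t_{j + 1})$, so the conditional expectation of $\Psi^\theta_u(t_{j + 1})$ given the past at time $s_j$ is $F^u_\tau(\Psi^\theta(s_j))$. By Lemmas \ref{lem:const} and \ref{lem:girsanov}, for each $\theta$ the pattern $\Psi^\theta(s_j)$ is almost surely strict. By Fubini's theorem, the chain rule therefore applies at almost every point of the Lipschitz curve $\theta \mapsto \Psi^\theta(s_j)$. On $G_j$, we use (\ref{eq:low}) and $I^u_w \leq 1$ for $|w| \leq K$, and (\ref{eq:high}) for $|w| > K$, to obtain
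\begin{equation} \label{eq:chain}
F^u_\tau(\Psi^+(s_j)) - F^u_\tau(\Phi^-(s_j)) \leq K^2 \delta_j e^{-\sqrt{K}} + 32 K^5 N^{-1/2} \int_{\theta_-}^{\theta_+} S(\Psi^\theta(s_j))\, d\theta.
\end{equation}

We now compare the integrand with its value in equilibrium:
\[
\EE[S(\Psi^\theta(s_j))] \leq C\, \EE[S(\Phi^\theta(s_j))]^{1/2} \leq C\, \nu_L(S)^{1/4} \leq C \exp\Big(-\frac{1}{8} K^{1/12}\Big).
\]
The first inequality is Lemma \ref{lem:girsanov} with (\ref{eq:cost}). The second is Cauchy-Schwarz with Lemma \ref{lem:const}, Proposition \ref{prop:kernel}, and (\ref{eq:tj}); here it matters that $S$ depends only on the first $L$ levels. The third is Theorem \ref{thm:influence}. Taking expectations in (\ref{eq:chain}) gives
\[
\EE\Big[1_{G_j} \big(\Psi^+_u(t_{j + 1}) - \Phi^-_u(t_{j + 1})\big)\Big] \leq C K^5 N^{-1/2} \exp\Big(-\frac{1}{8} K^{1/12}\Big).
\]
Summing over the at most $4K^2$ sites $u$ and applying Markov's inequality at level $\delta_{j + 1}$ proves (\ref{eq:step}).

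\medskip

\noindent \textbf{Step 4: Conclusion.} Let $t = t_J + 1/N$. We make three comparisons in total variation.
\begin{itemize}
\item By Lemma \ref{lem:girsanov} and (\ref{eq:cost}), the laws of $\Phi^y(t)$ and $\Psi^y(t)$ differ by at most $K_0^{-1/4}$.

\item On $G_J$ we have $\|\Psi^y(t_J) - \Phi^-(t_J)\|_\infty \leq \delta_J$, and there is no control after $t_J$. By Corollary \ref{corr:feller}, the laws of $\Psi^y(t)$ and $\Phi^-(t)$ differ by at most $\PP(G_J^c) + n \delta_J \sqrt{N} \leq \PP(G_J^c) + K_0^{-1}$.

\item By Lemma \ref{lem:const}, Proposition \ref{prop:kernel}, and (\ref{eq:tj}), the law of $\Phi^-(t)$ differs from $\nu_n$ by at most $C e^{-R'/4}$.
\end{itemize}
Together with (\ref{eq:step}), these give
\[
d(t) \leq \eps + K_0^{-1/4} + K_0^{-1} + C \sum_{j \geq 0} K_j^9 \exp\Big(-\frac{1}{8} K_j^{1/12}\Big) + C e^{-R'/4}.
\]
Choosing $K_0$ and then $R$ large makes this at most $2\eps$. Since $d$ is non-increasing, (\ref{eq:tJ}) completes the proof. \qed

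\section{Comparison and change of measure for the SDER} \label{sec:sder}

\subsection{The SDER in angular coordinates}

By It\^o's formula, the angles of a solution to (\ref{eq:jw}) satisfy the case $f = 0$ of
\begin{equation} \label{eq:angle}
d\Phi_w = dB_w + \big(b_{|w|}(\Phi_w) + f_w\big) dt + d\eta_w, \qquad b_k(\varphi) := \Big(p - k + \frac{1}{2}\Big) \cot \varphi - \Big(q - k + \frac{1}{2}\Big) \tan \varphi.
\end{equation}
Each $b_k$ is decreasing on $(0, \pi/2)$. The \textit{barriers} of $w = (k, i)$ are $\Phi^{k - 1}_{i - 1}$ and $\Phi^{k - 1}_i$, read as $-\infty$ and $+\infty$ when they do not exist. The continuous process $\eta_w$ starts at $0$ and keeps $\Phi_w$ between its barriers. It is non-increasing on any interval where $\Phi_w$ is strictly above its lower barrier, and non-decreasing on any interval where $\Phi_w$ is strictly below its upper barrier.

These conditions form the extended Skorokhod problem. By \cite[Theorem 2.6]{BKR}, it has a unique solution for any continuous driving path and any ordered continuous barriers, which may touch, and the explicit formula given there is Lipschitz in the driving path. We allow bounded additional drifts of the form $f_w(t) = \widehat{f}_w(t, \Phi_w(t))$, where $\widehat{f}_w$ is progressively measurable and Lipschitz in the position, locally uniformly in time. Picard iteration, level by level, then gives a pathwise unique solution from any point of $\GT_n$ until some angle reaches $0$ or $\pi/2$.

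This never happens. Let $f = 0$, and suppose that level $k - 1$ stays in $(0, \pi/2)$. A particle on level $k$ which reached $0$ or $\pi/2$ would be away from its barriers from some earlier rational time on. It would then be a free Jacobi diffusion, which does not reach these points. The case of bounded $f$ follows by Girsanov's theorem. By uniqueness, for $f = 0$ we obtain a Markov process which agrees with that of Theorem \ref{thm:sun} for strict initial patterns.

\subsection{Comparison}

\begin{prop} \label{prop:compare}
Let $\Phi$ and $\Phi'$ solve (\ref{eq:angle}) on $[s, t]$ with the same Brownian motions and additional drifts $f$ and $f'$. Let $z$ be absolutely continuous. Suppose that for all $|w| \leq L$ we have $\Phi_w(s) - \Phi'_w(s) \leq z(s)$ and
\[
b_{|w|}(\Phi_w) + f_w - b_{|w|}(\Phi'_w) - f'_w \leq \dot{z} \qquad \text{ at almost every time when } \Phi_w - \Phi'_w > z.
\]
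Then $\Phi_w - \Phi'_w \leq z$ on $[s, t]$ for all $|w| \leq L$.
\end{prop}
\begin{proof}
We use induction on the level. Suppose that the bound holds on level $|w| - 1$, and consider an interval on which $\Phi_w - \Phi'_w > z$. Each barrier of $\Phi_w$ exceeds the corresponding barrier of $\Phi'_w$ by at most $z$. Hence $\Phi_w$ is strictly above its lower barrier and $\Phi'_w$ is strictly below its upper barrier. It follows that $\eta_w - \eta'_w$ is non-increasing on the interval, and so is $\Phi_w - \Phi'_w - z$. This continuous function is non-positive at time $s$, so it never becomes positive.
\end{proof}

Taking $z$ constant gives the following.

\begin{corr} \label{corr:monotone}
Suppose that $\Phi$ and $\Phi'$ use the same function $\widehat{f}$, which is non-increasing in the position. If $z \geq 0$ and $\Phi_w - \Phi'_w \leq z$ for all $|w| \leq L$ at some time, then the same holds at all later times.
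\end{corr}

\subsection{Change of measure}

\begin{lemma} \label{lem:girsanov}
Let $\Psi$ solve (\ref{eq:angle}) with $\int_0^t \sum_w f_w^2\, ds \leq \sigma$ for a constant $\sigma$. Let $\Phi$ solve it with $f = 0$ from the same initial pattern. Then the laws of $\Psi(t)$ and $\Phi(t)$ differ by at most $\sqrt{\sigma}/2$ in total variation, and for measurable $0 \leq S \leq 1$,
\[
\EE[S(\Psi(t))] \leq e^{\sigma/2}\, \EE[S(\Phi(t))]^{1/2}.
\]
\end{lemma}
\begin{proof}
Under the Girsanov measure $\mathbb{Q}$ for which $B + \int f\, ds$ is a Brownian motion, $\Psi$ has the law of $\Phi$. The relative entropy of $\PP$ with respect to $\mathbb{Q}$ is at most $\sigma/2$, and $\EE_{\mathbb{Q}}[(d\PP/d\mathbb{Q})^2] \leq e^\sigma$. Apply the inequalities of Pinsker and Cauchy-Schwarz.
\end{proof}

\begin{corr} \label{corr:feller}
For patterns of angles $y, y'$ and $\tau > 0$, we have $\|P_\tau(y, \cdot) - P_\tau(y', \cdot)\|_{\TV} \leq n \tau^{-1/2} \|y - y'\|_\infty$.
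\end{corr}
\begin{proof}
Let $\delta = \|y - y'\|_\infty$, and let $\Phi'$ start at $y'$ with no additional drift. On $[0, \tau)$, let $\Psi$ start at $y$ with additional drift $-(\Psi_w - \Phi'_w)/(\tau - t)$, truncated to $[-\delta/\tau, \delta/\tau]$. Proposition \ref{prop:compare} with $z(t) = \delta(1 - t/\tau)$, applied in both directions, shows that $\Psi(\tau) = \Phi'(\tau)$. Now apply Lemma \ref{lem:girsanov} with $\sigma = n^2 \delta^2/\tau$.
\end{proof}

\section{Transport of the influence} \label{sec:influence}

In this section we prove Theorem \ref{thm:influence}. We consider the process with $L$ levels started from $\nu_L$. We fix the site $u$ and omit it from the notation.

\subsection{The influence function}

\begin{lemma} \label{lem:smooth}
The function $F_\tau(y)$ is continuous, and it is smooth for $\tau > 0$ and strict $y$. There we have $I_w \geq 0$ and $\sum_w I_w \leq 1$. For fixed $t$, the martingale $M_s := F_{t - s}(\Phi(s))$ satisfies
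\[
dM_s = \sum_w I_w(t - s, \Phi(s))\, dB_w(s).
\]
\end{lemma}
\begin{proof}
By Corollary \ref{corr:monotone}, $F_\tau$ is non-decreasing and $1$-Lipschitz in the uniform norm. It is continuous in $\tau$ by bounded convergence. Until it leaves the set of strict patterns, $\Phi$ is a diffusion with smooth drift and identity covariance. On a small space-time cylinder in this set, optional stopping identifies $F$ with the solution of the backward equation with boundary values $F$. Hence $F$ is smooth there, and the bounds on $I_w$ follow.

The bounded martingale $M$ is a stochastic integral with respect to $B$. It\^o's formula identifies the integrand on the time intervals where $\Phi$ is strict. By stationarity, these intervals have full Lebesgue measure.
\end{proof}

We now view $F_\tau$ as a function of $x = \sin^2 y$ and write $\partial_w = \partial/\partial x_w$. Define
\[
\omega_w := a(x_w)\, \partial_w F_\tau = \frac{1}{2} \sqrt{a(x_w)}\, I_w, \qquad \text{ so that } \omega_w \geq 0 \text{ and } \sum_w \omega_w \leq \frac{1}{4}.
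\]
For $1 \leq k \leq L$, define the functions of $\tau$
\begin{equation} \label{eq:defs}
\mu_k := \nu_L\Big(\sum_{|w| = k} \omega_w\Big), \qquad c_k := \nu_L(F_\tau T_k), \qquad \rho_k := (N - k + 1) c_k - (N - k) c_{k - 1},
\end{equation}
with $c_0 := 0$ in this section. We derive two relations among them, one from the dynamics and one from the invariant measure.

\subsection{An identity from the dynamics}

\begin{lemma} \label{lem:dynamic}
The functions $c_k$ are absolutely continuous in $\tau$, and
\[
-\dot{c}_k = 2N c_k + 4 \sum_{l \leq k} (\mu_l - \rho_l).
\]
\end{lemma}
\begin{proof}
We have $c_k(t - s) = \EE[M_s T_k(X(s))]$, and we differentiate this in $s$ by It\^o's product rule. By Lemma \ref{lem:smooth}, the covariation contributes $4\mu_k$. The drift in (\ref{eq:jw}) contributes
\begin{equation} \label{eq:drift}
-2(N - 2k + 2) c_k + \Big(2k(p - k + 1) - 2(N - 2k + 2) \frac{kp}{N}\Big) \nu_L(F_\tau).
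\end{equation}
It remains to compute the contribution of the local times.

Let $\Gamma \geq 0$ be the gap between a particle $w$ on level $k$ and one of its neighbors $w'$ on level $k - 1$, and let $\Lambda$ be its local time at $0$. Then $d\langle \Gamma \rangle = 4(a(X_w) + a(X_{w'}))\, ds$, and by \cite[Corollary VI.1.9]{RY},
\[
\Lambda_t = \lim_{\delta \downarrow 0} \frac{1}{\delta} \int_0^t 1_{\Gamma < \delta}\, d\langle \Gamma \rangle \qquad \text{ a.s.}
\]
This convergence also holds in $L^1$. Indeed, the density (\ref{eq:nu}) is bounded, so the approximations have bounded means, and Fatou's lemma shows that all local times in (\ref{eq:jw}) are integrable. Tanaka's formula then shows that the local times of $\Gamma$ at all levels form a uniformly integrable family. The approximations are averages of this family.

By stationarity, it follows that
\[
\EE\Big[\int_{s_1}^{s_2} M_s\, \frac{1}{2} d\Lambda_s\Big] = 4 \int_{s_1}^{s_2} \int_{\{x_w = x_{w'}\}} a(x_w)\, F_{t - s}(x)\, \varpi(x)\, dx\, ds,
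\]
where $\varpi$ is the density of $\nu_L$ and $dx$ is Lebesgue measure in the coordinates other than $x_{w'}$. In $T_k$, this term has a plus sign when $x_w$ is an upper limit for $x_{w'}$, and a minus sign when it is a lower limit.

Now fix the levels $k, \ldots, L$, and apply the divergence theorem in the remaining variables to the vector field with components $a(x_w) F_\tau$ for $|w| < k$. The density $\varpi$ does not depend on these variables. The field is tangent to every face on which two of these variables coincide. Hence the boundary terms are exactly the signed integrals above, and the local times contribute
\[
4\, \nu_L\Big(\sum_{|w| < k} \partial_w \big(a(x_w) F_\tau\big)\Big) = 4 \sum_{l < k} \mu_l - 8 \sum_{l < k} c_l + 2k(k - 1)\Big(1 - \frac{2p}{N}\Big) \nu_L(F_\tau).
\]
The multiple of $\nu_L(F_\tau)$ here cancels the one in (\ref{eq:drift}). We obtain
\[
-\dot{c}_k = 4 \sum_{l \leq k} \mu_l - 2(N - 2k + 2) c_k - 8 \sum_{l < k} c_l.
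\]
The lemma follows because $\sum_{l \leq k} \rho_l = (N - k + 1) c_k + 2 \sum_{l < k} c_l$.
\end{proof}

\subsection{An identity from the invariant measure}

Realize $\nu_L$ by the corners of $\Pi$ as in Section \ref{sec:proj}.

\begin{lemma} \label{lem:static}
For $1 \leq l \leq L$, we have
\[
\rho_l = \EE\Big[\sum_{|w| \geq l} \omega_w\, |v_w(l)|^2\Big].
\]
In particular, $\rho_l \geq 0$ and $\sum_l \rho_l = \sum_l \mu_l$.
\end{lemma}
\begin{proof}
The numbers $\sqrt{x_w}$ and $\sqrt{1 - x_w}$ are singular values of the first $|w|$ rows of $\Pi$ and of $1 - \Pi$. Hence the angles, and with them $F_\tau$, are Lipschitz functions of $\Pi$.

For an anti-Hermitian matrix $A$, let $D_A$ be the derivative along $\Pi \mapsto e^{\eps A} \Pi e^{-\eps A}$, and extend $A \mapsto D_A$ complex linearly. By invariance, $\EE[D_A \psi] = 0$ for every Lipschitz function $\psi$. Let $D_{lj}$ correspond to the matrix unit $E_{lj}$ with $j > l$, so that $D_{lj} \Pi_{lj} = \Pi_{jj} - \Pi_{ll}$. Since $\tr \Pi = p$,
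\begin{equation} \label{eq:ibp}
\EE\Big[\sum_{j > l} \Pi_{lj} D_{lj} F_\tau\Big] = \EE\Big[F_\tau \sum_{j > l} (\Pi_{ll} - \Pi_{jj})\Big] = \EE\Big[F_\tau \big((N - l)(T_l - T_{l - 1}) + T_l\big)\Big] = \rho_l.
\end{equation}

Fix $w$ on level $k$, and write $v = v_w$ and $x = x_w$. First order perturbation theory gives
\[
D_{lj} x = \langle v, [E_{lj}, \Pi] v\rangle = \overline{v(l)}\, (\Pi v)(j) - \overline{(\Pi v)(l)}\, v(j).
\]
This vanishes if $k < l$. Suppose that $k \geq l$, and write $\Pi v = xv + \zeta$, where $\zeta$ is supported on the coordinates larger than $k$. Then $D_{lj} x = \overline{v(l)}\, \zeta(j)$. The relation $\Pi^2 = \Pi$ gives $\Pi \zeta = (1 - x)(xv + \zeta)$, so
\[
\sum_{j > l} \Pi_{lj} D_{lj} x = \overline{v(l)}\, (\Pi \zeta)(l) = a(x)\, |v(l)|^2.
\]
Substituting this into (\ref{eq:ibp}) by the chain rule proves the formula. The last claim holds because $v_w$ is a unit vector.
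\end{proof}

\subsection{Proof of Theorem \ref{thm:influence}}

Since $\sum_w I_w \leq 1$, we may assume that $K$ exceeds a large absolute constant. Set $\gamma := K^{1/6}$, and define the moments
\[
\cE(\tau) := \sum_{l = 1}^L l^\gamma \rho_l \qquad \text{ and } \qquad \cM(\tau) := \sum_{l = 1}^L l^\gamma \mu_l.
\]
By Lemma \ref{lem:static}, $0 \leq \cE \leq L^\gamma$. We show that $\cE$ decays rapidly.

\medskip

\noindent \textbf{Step 1: A differential inequality.} Lemma \ref{lem:dynamic}, the definition of $\rho_k$, and the equality $\sum_l \rho_l = \sum_l \mu_l$ give
\[
-\dot{\rho}_k = 2N \rho_k + 4(N - k)(\mu_k - \rho_k) - 4 \sum_{l > k} (\mu_l - \rho_l).
\]
Multiplying by $k^\gamma$ and summing, we find
\[
-\dot{\cE} = 2N \cE + 4 \sum_l \chi_l (\mu_l - \rho_l), \qquad \chi_l := (N - l)\, l^\gamma - \sum_{k < l} k^\gamma.
\]
We have $(N - L - N/\gamma)\, l^\gamma \leq \chi_l \leq N l^\gamma$. Since $\mu_l$ and $\rho_l$ are non-negative,
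\begin{equation} \label{eq:ode}
-\dot{\cE} \geq 4 \Big(N - L - \frac{N}{\gamma}\Big) \cM - 2N \cE.
\end{equation}

\medskip

\noindent \textbf{Step 2: Closing the inequality.} By Lemma \ref{lem:static},
\[
\cE = \EE\Big[\sum_w \omega_w\, |w|^\gamma Z_w\Big], \qquad Z_w := \sum_{l \leq |w|} \Big(\frac{l}{|w|}\Big)^\gamma |v_w(l)|^2 \in [0, 1].
\]
The variable $Z_w$ is a $2$-Lipschitz function of a uniform point on the unit sphere of $\CC^{|w|}$. Its mean lies between $\frac{1}{\gamma + 1}$ and $\frac{1}{\gamma + 1} + \frac{1}{|w|}$. For $|w| \geq K/2$, the mean is therefore at distance at least $\frac{1}{2\gamma^2}$ from the complement of $[\frac{1}{2\gamma}, \frac{1}{\gamma}]$.

Let $\cB$ be the event that $Z_w \notin [\frac{1}{2\gamma}, \frac{1}{\gamma}]$ for some $w$ with $|w| \geq K/2$. By L\'evy's concentration inequality on the sphere,
\[
\PP(\cB) \leq C K^2 \exp(-cK/\gamma^4) = C K^2 \exp(-c K^{1/3}) \leq 4^{-\gamma}.
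\]
The weights $\omega_w$ are correlated with the eigenvectors, but we need only that they are non-negative with sum at most $1/4$. Separating the event $\cB$ and the levels below $K/2$, and using $L \leq 2K$, we obtain
\begin{equation} \label{eq:close}
\frac{K^\gamma}{2\gamma} \Big(\sum_{l > K} \mu_l - 4^{-\gamma}\Big) \leq \cE \leq \frac{\cM}{\gamma} + \Big(\frac{K}{2}\Big)^\gamma.
\end{equation}
Inserting the upper bound into (\ref{eq:ode}) gives
\[
-\dot{\cE} \geq \kappa\, \cE - 4\gamma N \Big(\frac{K}{2}\Big)^\gamma, \qquad \kappa := 4\gamma(N - L) - 6N.
\]
Since $L \leq N/2$, we have $\kappa \geq 4(\gamma - 3)(N - L) \geq \gamma N$. For $\tau$ as in the theorem, Gronwall's lemma now yields
\[
\cE(\tau) \leq L^\gamma e^{-\kappa \tau} + 4 \Big(\frac{K}{2}\Big)^\gamma \leq K^\gamma \Big[\Big(\frac{L}{K}\Big)^3 e^{-(\gamma - 3) K^{-1/12}} + 4 \cdot 2^{-\gamma}\Big] \leq C K^\gamma e^{-K^{1/12}}.
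\]
By the lower bound in (\ref{eq:close}), we conclude that $\sum_{l > K} \mu_l \leq C \gamma\, e^{-K^{1/12}}$.

\medskip

\noindent \textbf{Step 3: Removing the weights.} If $a(x_w) \geq z^2$, then $I_w \leq 2\omega_w/z$. By Lemma \ref{lem:edge},
\[
\nu_L\Big(\sum_{|w| > K} I_w\Big) \leq \frac{2}{z} \sum_{l > K} \mu_l + C L^3 z^2.
\]
With $z = \exp(-\frac{1}{3} K^{1/12})$, the right side is at most $C K^3 \exp(-\frac{2}{3} K^{1/12})$, which proves the theorem. \qed

\section{A uniform bound on the transition density} \label{sec:kernel}

In this section we prove Proposition \ref{prop:kernel}. Let $\bzero = (0, \ldots, 0)$ and $\bone = (1, \ldots, 1)$. We use total positivity to reduce the bound to these two points, where the spectral expansion is explicit.

\subsection{Reduction to the extreme points}

\begin{lemma} \label{lem:mlr}
Let $H = H^L_t$. For all $x, y$, we have $H(x, y)\, H(\bone, \bzero) \leq H(\bzero, \bzero)\, H(\bone, \bone)$.
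\end{lemma}
\begin{proof}
We first show that if $x \leq x'$ and $y \leq y'$ coordinatewise, then
\begin{equation} \label{eq:mlr}
H(x, y')\, H(x', y) \leq H(x, y)\, H(x', y').
\end{equation}
By continuity and (\ref{eq:heat}), it suffices to prove this for $W(x, y) := \det[h_t(x_i, y_j)]$ and points in the open chamber. By \cite{KM}, such determinants of any size are transition densities of particles killed at collision, so they are positive.

Suppose that $x'$ differs from $x$ in one coordinate, and likewise for $y'$ and $y$. The old and new values are then adjacent in the ordered union $x \cup x'$, and similarly in $y \cup y'$. The Desnanot-Jacobi identity gives
\[
W(x, y) W(x', y') - W(x, y') W(x', y) = W(x \cup x', y \cup y')\, W(x \cap x', y \cap y') \geq 0.
\]
In general, we pass from $x$ to $x'$ and from $y$ to $y'$ by raising one coordinate at a time, starting with the largest, and multiply these inequalities. This proves (\ref{eq:mlr}).

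Three instances of (\ref{eq:mlr}) are
\begin{gather*}
H(x, y) H(\bone, \bzero) \leq H(x, \bzero) H(\bone, y), \\
H(x, \bone) H(\bone, y) \leq H(x, y) H(\bone, \bone), \qquad H(\bzero, y) H(x, \bzero) \leq H(\bzero, \bzero) H(x, y).
\end{gather*}
Integrating the second in $x$ and the third in $y$ against $\overline{\nu}_L$ gives $H(\bone, y) \leq H(\bone, \bone)$ and $H(x, \bzero) \leq H(\bzero, \bzero)$. We substitute these into the first.
\end{proof}

\subsection{The eigenfunctions at the extreme points}

\begin{lemma} \label{lem:corner}
Assume (\ref{eq:comp}). For $d \geq 1$, we have $\sum_{|\lambda| = d} Q_\lambda(\bzero)^2 \leq C^d (1 + LN/d)^d$.
\end{lemma}
\begin{proof}
We use the classical formulas
\[
J_m(x) = J_m(0)\, {}_2F_1(-m, m + g; \alpha + 1; x), \qquad J_m(0)^2 = \frac{2m + g}{g} \cdot \frac{(\alpha + 1)_m\, (g)_m}{m!\, (\beta + 1)_m}.
\]
The coefficient of $x^j$ in $J_m(x)/J_m(0)$ is a constant independent of $m$ times $\prod_{i < j} (e_i - e_m)$. Put $m_j = \lambda_j + L - j$. At $x = \bzero$, the ratio $\det[J_{m_j}(x_i)]/\Delta(x)$ is thus proportional to
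\[
\prod_j J_{m_j}(0) \prod_{i < j} (m_i - m_j)(m_i + m_j + g).
\]
Divide by the value for $\lambda = \emptyset$. Using Weyl's dimension formula and the hook-content formula $s_\lambda(1^L) = \prod_\square (L + c)/h$ from \cite[Section I.3]{Mac}, where $c$ and $h$ denote the content and hook length of a box, we obtain
\begin{equation} \label{eq:corner}
Q_\lambda(\bzero)^2 = A_\lambda \prod_{\square \in \lambda} \frac{(L + c)(p + c)(N - L + c)}{(q + c)\, h^2}, \qquad A_\lambda := \prod_{i, j = 1}^L \Big(1 + \frac{\lambda_i + \lambda_j}{N + 1 - i - j}\Big).
\end{equation}
Since $N \geq 2L$ and $\lambda_i$ is non-increasing in $i$, Chebyshev's sum inequality gives
\[
\log A_\lambda \leq 2 \sum_i \lambda_i \sum_j \frac{1}{2L + 1 - i - j} \leq \frac{2d}{L} \sum_{i, j} \frac{1}{2L + 1 - i - j} \leq 4d.
\]

If $L \leq q/2$, then $(p + c)/(q + c) \leq C$ for every box, so $Q_\lambda(\bzero)^2 \leq C^d s_\lambda(1^L) s_\lambda(1^N)$. If $L > q/2$, we use $L + c \leq q + c$ to get $Q_\lambda(\bzero)^2 \leq C^d s_\lambda(1^p) s_\lambda(1^N)$, and now $p \leq CL$. The Cauchy identity gives
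\[
\sum_{|\lambda| = d} s_\lambda(1^{L'}) s_\lambda(1^N) = \binom{L'N + d - 1}{d} \leq e^d \Big(1 + \frac{L'N}{d}\Big)^d,
\]
which we apply with $L' = L$ or $L' = p$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kernel}}

The equality in the statement follows from (\ref{eq:heat}). For $d \geq 1$, let $r = \min\{d, L\} \leq N/2$. By (\ref{eq:energy}) and the assumption on $t$, each $\lambda$ of size $d$ satisfies
\[
e^{-2E_\lambda t} \leq \Big((LN)^{r/N - 1} e^{-R/2}\Big)^d.
\]
Moreover,
\[
\Big(1 + \frac{LN}{d}\Big) (LN)^{r/N - 1} \leq 1 + \frac{N^{2r/N}}{r} \leq 4,
\]
because $N^{2r/N}/r$ is log-convex in $r$ and is at most $3$ at $r = 1$ and $r = N/2$. For $R$ large, Lemma \ref{lem:corner} therefore gives
\[
H^L_{2t}(\bzero, \bzero) - 1 \leq \sum_{d \geq 1} (C e^{-R/2})^d \leq C e^{-R/2}.
\]
Exchanging $p$ and $q$ gives the same bound at $(\bone, \bone)$. By Cauchy-Schwarz in (\ref{eq:heat}), we also have $|H^L_{2t}(\bone, \bzero) - 1| \leq C e^{-R/2}$. Lemma \ref{lem:mlr} now shows that $\sup H^L_{2t} \leq 1 + C e^{-R/2}$, which is at most $2$ for $R \geq R_0$ if $R_0$ is large. \qed

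\end{document}
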